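# Binary typing of mediums characterises asynchronous multiparty liveness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caires and Pérez showed that a projectable global type has a *medium* process that is typable in the binary session types of linear logic, provided it does not use both recursion and parallel composition. We replace this by exact semantic characterisations for unbounded FIFO communication. A suitably instrumented medium is typable exactly when its global type has a live implementation. A system of recursive local types types some medium exactly when it is live and race-free. A finite derivation exists exactly when, in addition, each fair execution can be rescheduled with bounded queues. The last result rests on a uniform boundedness theorem for communicating automata. We also show that no effective proof system with finite derivations covers all live systems.

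## 1. Introduction

### Best previous results

The medium of a global type G is a process that relays the messages of G over one binary session per participant. Caires and Pérez [1, §§4.2–4.3] prove that if G is projectable by merging, then its medium is typable at the projections, in the system of [2]. They also give a converse relating typings to projections. Recursion and parallel composition are treated separately, and [1, §4.4] describes the obstacle to combining them.

Later work on reductions to binary types includes the following.

- Carbone, Lindley, Montesi, Schürmann and Wadler [3] translate coherence proofs into arbiter processes.
- Van den Heuvel and Pérez [4] decentralise mediums for a class of well-formed recursive global types, using a type system with priorities.
- Carbone, Marin and Schürmann [5] have the strongest completeness theorem we know: forwarders capture exactly asynchronous multiparty compatibility. Their types have no recursion, and their forwarders are typed in a dedicated sequent calculus with queues.

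The closest results outside binary typing are these.

- Pischke and Yoshida [6] show that every safe and live *synchronous* system is, up to subtyping, the projection of a global type.
- Li, Stutz, Wies and Zufferey [7], and Stutz and D'Osualdo [8], decide deadlock-free asynchronous implementability of a given finite protocol.
- Lange and Yoshida [9] give a decidable compatibility condition for each *given* queue bound and relate it to existential boundedness.
- Global types with separate sends and receives appear in [10]. There, progress follows from additional well-formedness conditions.

### New results

Sections 2 and 3 give the definitions. A *system* S is a family of local types communicating through unbounded FIFO queues. Its translation ⟦S⟧ into binary types is defined participant by participant and does not depend on a global type. "Types" allows non-wellfounded derivations. "Finitely types" means a finite process with a finite derivation by rules of [1, 2].

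**Theorem 1 (exact typing).** ⟦S⟧ types a medium of G if and only if S implements G. If moreover G is regular and S is finite-state, then ⟦S⟧ finitely types a medium of G.

**Theorem 2 (top-down).** For every global type G, the following are equivalent:

1. Some assignment of arbitrary binary types to the participants types a medium of G.
2. Some system implements G.
3. G is fair and consistent.

There is then a least implementation, and every other implementation arises from it by adding input branches. For regular G, these conditions are decidable and equivalent to finite typability.

**Theorem 3 (bottom-up).**

1. ⟦S⟧ types some medium if and only if S is live and race-free.
2. For finite-state S, ⟦S⟧ finitely types some medium if and only if S is live and race-free and each fair execution can be rescheduled with bounded queues. The bound may depend on the execution.

**Theorem 4 (uniform boundedness).** Let S be finite-state, live and race-free. If each fair execution can be rescheduled with bounded queues, then one bound works for all fair executions.

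**Theorem 5 (limits).** For finite-state directed systems with three participants, typing some medium is Π⁰₂-complete, and finitely typing some medium is Σ⁰₁-complete. In particular, no sound proof system with a recursively enumerable set of theorems proves liveness of all live systems.

Theorems 1 and 2 allow recursion and parallel composition together, crossing messages, and choices among different partners. They cover the projectable types of [1] (Proposition 5). For point-to-point communication, Theorem 3 extends the completeness theorem of [5] to recursive types, using ordinary binary rules. With Theorem 1, it also gives an asynchronous counterpart of [6]. We know of no earlier form of Theorem 4.

**Scope.** Our medium adds partner names, stop signals and readiness tests to that of [1]. Section 5 shows that Theorem 2 fails for the original medium. Our implementations must be free of starvation, which [7, 8] do not require. We do not treat mixed choice, or the gathering and broadcast of [5].

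## 2. Systems and global types

### Systems

Fix a finite set P of participants and a finite set of messages. Each message m has a closed binary session type U_m as payload, so delegation is allowed. An *action* is an output q!m, an input q?m, or the stop action ↓. A *local type* of p is a finite or infinite tree

T ::= end | Σ_i q_i!m_i.T_i | Σ_i q_i?m_i.T_i.

Sums are finite and nonempty, their actions are distinct, and q_i ≠ p. The type end offers only ↓, after which p has stopped. We write T/h for the subtree reached by the word h.

A *system* is a family S = (T_p), indexed by P. It is *finite-state* if each T_p has finitely many distinct subtrees. It is *directed* if each input sum names a single sender.

There is a FIFO queue σ(p,q) for each ordered pair. The action q!m by p appends m to σ(p,q). The action q?m by p removes m from the head of σ(q,p). A *FIFO sequence* is a finite or infinite sequence of participants' actions that can be performed from empty queues, with nobody acting after stopping.

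The *chart* of a FIFO sequence is the tuple w = (w_p) of the participants' histories. We write w ⊑ w′ for componentwise prefix. The *events* of a chart are its letter occurrences. The *causal order* is generated by the order of each history and by placing the i-th send on each queue before the i-th receive. Any downward-closed set of events, listed in a causal order, is again a FIFO sequence.

A chart is *complete* if every history is infinite or ends in ↓, and every message sent is received. Distinct complete charts are ⊑-incomparable.

An *execution* of S is a FIFO sequence in which each history follows its local type. A finite execution reaches a *configuration*, consisting of the local states and the queues, which depends only on its chart.

- An execution is *fair* if no participant is, from some point on, always enabled without moving. For a finite execution this means that nobody is enabled at the end.
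- S is *live* if every fair execution has a complete chart. This is the usual asynchronous liveness (cf. [11]).
- S is *race-free* if no reachable configuration enables two different inputs of one participant. Directed systems are race-free.

An execution with a complete chart is fair. Every finite execution extends to a fair one by round-robin scheduling.

An execution is *B-bounded* if no queue ever holds more than B messages. Let b(w) be the least B ≥ 1 such that some B-bounded execution has chart w, or ∞ if there is none. An execution with chart w *can be rescheduled with bounded queues* if b(w) < ∞.

### Global types

A *global type* is a finite or infinite tree. Each node has a *scope* (R,σ), where R ⊆ P is the set of active participants and σ holds pending messages, all addressed to members of R. The root has scope (P, empty). The nodes are:

- **Send**, p:{q_i!m_i.G_i}. The actions form a finite nonempty set, p and all q_i are in R, and q_i ≠ p. Child i has m_i appended to σ(p,q_i).
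- **Receive**, p:q?m.G′. Here m heads σ(q,p), and it is removed in the child.
- **Stop**, p:↓.G′. Here p ∈ R and no message is pending for p. The child has active set R∖{p}.
- **Fork**, G₁ | G₂. The set R is partitioned into nonempty R₁ and R₂. Child j has R_j and the messages addressed to R_j.
- **End**, with R = ∅.

In the first three cases p is the *actor*. We call G *regular* if it has finitely many distinct subtrees, scopes included.

A closed guarded type in the grammar of [1] gives a regular global type, provided parallel components have disjoint participants after unfolding. Unfold the recursion and delete parallel components without participants. Replace each p→q{m_i.G_i} by a send followed by the matching receive. After each such communication, stop the active participants that do not occur in the continuation.

For a node x, let h_p(x) be the history of p on the path from the root to x, excluding x.

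A *run* keeps one child at each send node and all children at other nodes. In a run, the nodes at which p is active form a path. This path contains all actions of p and all sends to p. Hence listing a run by depth gives a FIFO sequence, and we speak of the chart and events of the run. The causal predecessors of an event are among its ancestors.

**Definition.** G is *fair* if every run has a complete chart. S *implements* G if S is live and the charts of its fair executions are exactly the charts of the runs of G.

### Rivals, fit and consistency

Let x be a receive node p:q?m. An input s?n with s ≠ q is a *rival* at x if some run through x satisfies both of the following:

- the first message from s to p that p has not received before x is n;
- x does not causally precede the sending of that message.

This adapts the "available messages" of [12, 7]. We use one immediate consequence of the definition.

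**(R)** List the proper ancestors of x, followed by the rest of the causal past of the rival's send, including that send. This is a FIFO sequence of events of the run. After it, p has history h_p(x), and both m and n head their queues.

Rivals depend only on the subtree at x, including its scope. For regular G they are computable. One searches the paths from x while recording which participants and pending messages are causally after x, and this search has finitely many states.

S *fits* G if, for each node x with actor p, the type T_p/h_p(x) is defined and:

- at a send or stop node, it offers exactly the actions at x;
- at a receive node, it offers the action at x and no rival.

G is *consistent* if any two nodes x, y with the same actor p and with h_p(x) = h_p(y) satisfy one of the following:

- both are send or stop nodes, with the same actions;
- both are receive nodes, and the action at y is not a rival at x.

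Consistency is the analogue of the send and receive conditions of [7].

## 3. Mediums

### Binary typing

We use the types and processes of [1]. The prefixes are input c(u), bound output c̄(v), selection c◁l and branching c▷{…}. The process [u↔v] is a link. Throughout, typing is by the following syntax-directed, cut-free rules. Left rules omit the unchanged right-hand side ":: k:C".

```
id   u:A ⊢ [u↔v] :: v:A
1R   ⊢ 0 :: k:1
1L   Δ ⊢ Q                          ⟹  Δ, c:1 ⊢ Q
⊗L   Δ, u:A, c:B ⊢ Q                ⟹  Δ, c:A⊗B ⊢ c(u).Q
⊸L   Δ ⊢ Q :: v:A,  Δ′, c:B ⊢ Q′    ⟹  Δ, Δ′, c:A⊸B ⊢ c̄(v).(Q | Q′)
⊕L   Δ, c:A_l ⊢ Q_l for all l∈I     ⟹  Δ, c:⊕{l:A_l}_I ⊢ c▷{l:Q_l}_I
&L   Δ, c:A_j ⊢ Q,  j∈I             ⟹  Δ, c:&{l:A_l}_I ⊢ c◁j;Q
⊕R   Δ ⊢ Q :: k:A_j,  j∈I           ⟹  Δ ⊢ k◁j;Q :: k:⊕{l:A_l}_I
⊗R   Δ ⊢ Q :: k′:A,  Δ′ ⊢ Q′ :: k:B ⟹  Δ, Δ′ ⊢ k̄(k′).(Q | Q′) :: k:A⊗B
```

In [1], &L and ⊕R are each derived from a one-label rule and a silent rule that adds labels.

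*Finite derivations* may also use the corecursion rules of [1, 2]:

- νL silently unfolds νX.A on the left.
- νR concludes Δ ⊢ (corec X(z̃).Q) z̃ :: k:νY.A from Δ ⊢ Q :: k:A. The premise may use the hypothesis Δ ⊢ X(z̃) :: k:Y, with names renamed. The variable Y is fresh, guarded and strictly positive in A.

*Non-wellfounded derivations* treat types and processes as possibly infinite trees and use only the displayed rules. Every infinite branch must use right rules infinitely often. This is the usual validity condition when all fixed points are coinductive (cf. [13]).

Every finite derivation unfolds to a non-wellfounded one. Indeed, an infinite branch of the unfolding passes infinitely often from some corec binder to one of its calls. Guardedness of Y puts a right rule between the two.

### Translation of local types

Let a₁,…,a_J list all input actions. For r ∈ {yes, no}, define the *flag* type

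F(r) = &{skip:1, ask:⊕{r:1}}.

Then set

```
⟦end⟧           = ⊕{↓ : 1}
⟦Σ q_i!m_i.T_i⟧ = ⊕{q_i!m_i : U_{m_i} ⊗ ⟦T_i⟧}
⟦Σ q_i?m_i.T_i⟧ = F(r_1) ⊗ … ⊗ F(r_J) ⊗ &{q_i?m_i : U_{m_i} ⊸ ⟦T_i⟧}
```

Here ⊗ associates to the right, and r_j = yes exactly when a_j occurs in the sum. Thus a receiver first publishes which inputs it accepts.

The context ⟦S⟧ assigns ⟦T_p⟧ to a name c_p for each p. For finite-state S we write these types as closed ν-terms.

### The medium

At a node x with scope (R,σ), the medium holds one name for each pending message. It also carries a set O of *obligations*: participants that must act and queues that must be read. It signals on k when all obligations are met. This is the breakpoint construction of [14], and it turns validity of a derivation into fairness.

Let O_x consist of R and all pairs (q,p) with σ(q,p) nonempty. Define

```
M(x,∅) = k◁ℓ; N(x,O_x)          M(x,O) = N(x,O)  if O ≠ ∅

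N(end, O)         = k◁ℓ; 0
N(G₁|G₂, O)       = k◁ℓ; k̄(k′).( M(G₁,∅){k′/k} | M(G₂,∅) )
N(p:↓.G′, O)      = c_p▷{↓ : M(G′, O∖{p})}
N(p:{α_i.G_i}, O) = c_p▷{α_i : c_p(u). M(G_i, O∖{p})}
N(p:q?m.G′, O)    = Test_1 … Test_J  c_p◁q?m;
                      c̄_p(v).( [u↔v] | M(G′, O∖{p,(q,p)}) )
```

In the send clause, u is a fresh name for the new pending message. In the receive clause, u is the name of the head of σ(q,p). The tests are

```
Test_j Q = c_p(d). d◁ask; d▷{yes:Q}    if a_j is the action at x
           c_p(d). d◁ask; d▷{no:Q}     if a_j is a rival at x
           c_p(d). d◁skip; Q           otherwise.
```

The labels ℓ on k are arbitrary and may differ between occurrences. Any resulting process M(G,∅) is *a medium of G*.

A context Δ *types* a medium M if Δ ⊢ M :: k:K has a non-wellfounded derivation for some K. It *finitely types* M if, for some K, a finite process that unfolds to M has a finite derivation with context Δ and right-hand side k:K.

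## 4. Proof of Theorem 1

**Lemma 1.** S implements G if and only if G is fair and S fits G. In that case:

(a) The chart of every execution is a prefix of the chart of a run.

(b) If the chart of a finite execution is a prefix of the chart of a run ρ, then every input enabled after it is its participant's next action in ρ.

In particular, S is then race-free.

*Proof.* Suppose that G is fair and S fits G.

For (b), let p have history h after the finite execution e, and let its input s?n be enabled. The chart of ρ is complete, so ρ has a node x with actor p and h_p(x) = h. By fit, x is a receive node, say with action q?m. In ρ, the first message from s that p has not received before x is n. If s = q, then n = m. If s ≠ q, the send of n lies in e, which is causally closed and does not contain x. Then s?n is a rival at x, contradicting fit.

For (a), given an execution e, choose a run ρ from the root downwards. At a send node x with actor p, suppose that the history of p in e continues h_p(x) with an action α. By fit, α is an action at x, and we take that branch. Otherwise we take any branch.

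By induction, each finite prefix of e has a chart below that of ρ. For an input step this is (b). For an output or stop after history h, consider the node of ρ with that actor and history. By fit it is not a receive node, so by the choice of ρ it performs the same action.

Now let e be fair. Suppose some event of ρ is missing from e, and choose one, x, of least depth. All its ancestors occur in e. From some point on, its actor has the action at x enabled and never moves, a contradiction. So e and ρ have the same chart, which is complete.

Also, each run listed by depth is an execution by fit, and it is fair because its chart is complete. Hence S implements G. Race-freedom follows from (a) and (b).

For the other direction, suppose that S implements G. Then G is fair. Every edge of G lies on a run, so at a node x with actor p, the type T_p/h_p(x) is defined and offers all actions at x.

If fit fails at x, this type offers an action α that is either an extra output or a rival. Perform the proper ancestors of x, or in the rival case the sequence from (R). Then perform α, and extend to a fair execution. Its chart is the chart of some run ρ′. By induction along the path to x, this chart forces ρ′ to take the branch towards x at every send node. So ρ′ passes through x, and α is an action at x. This is a contradiction. ∎

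**Lemma 2.** G is fair if and only if its medium selects on its right-hand name infinitely often along every infinite path of G.

*Proof.* A path has finitely many forks, because R shrinks at each one.

Suppose the selections cease along an infinite path. After the last one there is no fork, and some obligation persists forever. Either an active participant never acts again or a pending message is never received. Any run containing the path has an incomplete chart.

Conversely, suppose a run is incomplete at p. That is, p acts finitely often without stopping, or some message to p is never received. The path on which p is active is infinite, since otherwise it would end in p:↓ with nothing pending for p. From some point on this path, either p never acts, or some queue (q,p) is nonempty and never read. Once past that point and the last fork, the next reset of O, if there is one, creates an obligation that is never removed. ∎

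For an arbitrary binary type A, define partial *residuals* as follows, and extend them to words:

- A/(q!m) = B if A = ⊕{…, q!m : U⊗B, …};
- A/(q?m) = B if A = D₁⊗…⊗D_J⊗&{…, q?m : U⊸B, …}.

**Lemma 3.** Suppose that (c_p:A_p), for p ∈ P, types a medium of G. Then G is fair. Moreover, for each node x with actor p, the type A_p/h_p(x) is defined and has the following form.

- At a send or stop node, it is a ⊕ whose labels are exactly the actions at x.
- At a receive node, it is D₁⊗…⊗D_J⊗&{…}. The ask branch of D_j is a ⊕ with sole label yes if a_j is the action at x, and with sole label no if a_j is a rival.

*Proof.* Apart from 1L, which only deletes a name, the process determines the rule to apply. A rule changes only the type of the name it acts on, and possibly introduces a fresh name. In ⊸L, the link is the first premise and the continuation is the second.

By induction along a path, when the derivation reaches M(x,O), each active c_p that is still in the context has type A_p/h_p(x). If p is the actor of x, then c_p must be in the context. The rules for the prefixes of N(x,O) then force the stated form, because ⊕L requires exactly the labels of the process. They leave c_p at the next residual, which continues the induction.

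Each infinite path of G gives an infinite branch of the derivation. Validity and Lemma 2 show that G is fair. ∎

**Lemma 4.** If G is fair and S fits G, then ⟦S⟧ types a medium of G. If G is also regular and S is finite-state, then ⟦S⟧ finitely types one.

*Proof.* Let K = ⊕{tick:K, fork:K⊗K, done:1}. Use these three labels at resets, forks and ends respectively. At a node x with scope (R,σ), use the context containing

- c_p:⟦T_p/h_p(x)⟧ for each p ∈ R, and
- u:U_m for each pending message m with name u.

Each clause reduces this context to those of the children:

- *Reset.* Apply ⊕R.
- *Send.* By fit, ⊕L applies. In each branch, ⊗L adds the payload name.
- *Stop.* Apply ⊕L and 1L.
- *Receive.* Type each test by ⊗L, &L, then ⊕L if the test asks, then 1L. By fit, each flag asked has the expected answer. Finish with &L, ⊸L and id.
- *Fork.* Apply ⊕R and ⊗R, splitting the context as the scope splits.
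- *End.* The context is empty. Apply ⊕R and 1R.

The derivation is valid by Lemma 2.

For the finite case, perform the same construction on ν-terms, using νL just before a rule needs it. Only finitely many terms arise from a closed ν-term by unfolding and passing to components.

At each M(x,∅), record the subtree at x and the types of the active c_p. There are finitely many possible records. Let z̃ list the right-hand name, the active c_p, and the pending names in queue order.

- If the record is new on the current branch, emit k◁ℓ;(corec X(z̃).N(x,O_x)) z̃ with X fresh.
- If it occurred earlier on the branch, with variable X, emit k◁ℓ;X(z̃). The two contexts agree up to renaming, as the corecursion hypothesis requires.

By Lemma 2 and König's lemma, the resulting process is finite. It unfolds to a medium of G. No call crosses a fork, because forks shrink R.

It remains to choose the right-hand types. Give every selection on a right-hand name its own label. A *block* is the whole process, the body of a corec, or one side of a fork. Give a block the type ⊕{ℓ:K_ℓ}, where ℓ ranges over the first such selections on its branches. Define K_ℓ by what follows the selection:

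| Continuation | K_ℓ |
|---|---|
| 0 | 1 |
| a fork whose sides have types K′ and K″ | K′⊗K″ |
| corec X, whose body has type K′ | νY_X.K′ |
| a call of X | Y_X |

Left rules keep the type of the block, and ⊕R selects K_ℓ. Then 1R, ⊗R, νR or the corecursion hypothesis applies. Every Y_X is guarded and strictly positive. ∎

*Proof of Theorem 1.* For an input or output α, the residual ⟦T⟧/α is defined exactly when T/α is, and it then equals ⟦T/α⟧. So for A_p = ⟦T_p⟧, Lemma 3 says that G is fair and S fits G. By Lemma 1, S implements G. The converse and the finite case follow from Lemmas 1 and 4. ∎

The finite derivations constructed here are derivations of [1, 2]. Composing such a medium with processes of types ⟦T_p⟧ therefore inherits preservation, progress and non-divergence from [2].

## 5. The top-down theorem

*Proof of Theorem 2.* Theorem 1 gives 2 ⇒ 1.

For 1 ⇒ 3, apply Lemma 3. It gives fairness. Two nodes with the same actor and history constrain the same binary type. That type cannot be both a ⊕ and a ⊗, a ⊕ has only one label set, and a flag cannot have both sole label yes and sole label no. So G is consistent.

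For 3 ⇒ 2, let L_p be the set of finite prefixes of histories of p in runs. Let h ∈ L_p not end in ↓. By fairness, h = h_p(x) for some node x with actor p. The one-letter extensions of h in L_p are the actions at all such nodes. By consistency, they are all inputs, all outputs, or just ↓. Hence L_p is the set of finite action sequences of a local type.

By consistency again, these local types form a system S_G that fits G. By Lemma 1, S_G implements G. Any other implementation also fits G. After each such h ∈ L_p it therefore offers the same actions as S_G, except possibly for extra inputs.

If G is regular, each L_p is a regular language, so S_G is finite-state and Theorem 1 gives a finite typing. Conversely, finite typings unfold to typings.

For decidability, Lemma 2 reduces fairness to the absence of a reachable cycle without a selection in the finite graph of pairs (subtree, O). The pairs of subtrees reachable with equal p-histories are computable by a product construction, and rivals are computable. This decides consistency. ∎

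The next proposition recovers the projectable case. We use the standard reading of projection: an output names its receiver, a label determines its payload, and merging two inputs merges the continuations of their common labels.

**Proposition 5.** Let G be a global type of [1], without recursion or without parallel composition. If all its merge-based projections G↾r are defined, they implement G. Hence they finitely type a medium of G.

*Proof.* Write T ≼ T′ if T arises from T′ by adding input branches at any depth. This relation is transitive, survives substitution and unfolding, and preserves the outermost constructor. By induction on merging, T⊔T′ ≼ T and T⊔T′ ≼ T′.

Fix r. For a subterm H of G, let T_H be H↾r with each free variable replaced by the closed projection of its binder. As a tree, T_H is unchanged on passing from a binder to its body, from a variable to its binder, or from a fork to the side containing r. At a communication without r, we have T_H ≼ T_{H_i} for every continuation H_i.

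By induction along paths, (G↾r)/h_r(x) ≼ T_H whenever r is active at the node x where H begins. This gives fit at send and receive nodes, since a directed input offers no rival.

Without recursion, G is a finite tree and so is fair, and H↾r = end whenever r does not occur in H. This gives fit at stop nodes.

Without parallel composition, suppose that a maximal path from H avoids r. If it is finite, it reaches end, so T_H = end. If it is infinite, it passes from some binder μX.H′ to X without meeting r. Since X merges only with X, the projection H′↾r is X up to vacuous binders. So the binder projects to end, and again T_H = end.

This gives fit at stop nodes. It also shows that r occurs nowhere below such an H, since a first occurrence would make T_H an input or an output. So no infinite path avoids a participant that remains active. Messages are received immediately, so G is fair. Apply Lemma 1 and Theorem 1. ∎

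**Examples.** We omit trailing ends.

- The type p→r go.(μX.p→q a.X | μY.r→s b.Y) combines recursion and parallel composition. It is fair and consistent, hence finitely typable.
- The type p→q{a. p→r x, b. q→r x} is fair and consistent. Its merge-based projection onto r is undefined.
- The type p→q{a. p→r x. q→r x, b. q→r x. p→r x} is not consistent. In branch a, q?x is a rival at the first input of r, while in branch b it is that first input. So this type has no implementation. Yet its medium from [1] is typable, with c_r : &{x:1⊸&{x:1⊸1}}. Thus Theorem 2 needs some instrumentation of the medium.

## 6. The bottom-up theorem and uniform boundedness

Let S be race-free and let B ∈ {1,2,…,∞}. A participant is *B-enabled* if it is enabled and each of its outgoing queues holds at most B messages. The *B-scheduler* repeatedly lets the next B-enabled participant in a fixed cyclic order move. It never raises a queue above B+1 messages.

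Let G_B be the tree of executions of this scheduler, branching on the choice of output. By race-freedom, inputs do not branch. Round-robin synthesis is used in the synchronous setting in [6].

**Lemma 6.** If every maximal path of G_B has a complete chart, then G_B is a global type and S implements it. If B is finite and S is finite-state, then G_B is regular.

*Proof.* Take as scope the participants that have not stopped and the current queues. By completeness, no message is pending for, or sent to, a stopped participant, and R = ∅ at every leaf. So G_B is a fair global type.

Fit holds by construction, except possibly for rivals. If a rival were offered, the sequence in (R) would be an execution after which two inputs of one participant are enabled. Race-freedom excludes this. Now apply Lemma 1.

Finally, a subtree is determined by the configuration and the position of the scheduler. In the finite case there are finitely many of these. ∎

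*Proof of Theorem 3(1).* If ⟦S⟧ types a medium, then S is live and race-free by Theorem 1 and Lemma 1. Conversely, let S be live and race-free. The maximal paths of G_∞ are fair executions, so their charts are complete. Apply Lemma 6 and Theorem 1. ∎

The next lemma is an argument familiar from Kahn networks [15].

**Lemma 7.** Let e be an execution that, from some point on, follows the B-scheduler for as long as it can move. If chart(e) ⊑ w and b(w) ≤ B < ∞, then chart(e) = w.

*Proof.* Let f be a B-bounded execution with chart w. Suppose some event of f is missing from e. Take the first one, and let p be its participant. From some point on in e, all earlier events of f have occurred, and p has the history it has just before this event in f.

The event is then enabled. Also, p has sent the same messages as at that point of f, and at least as many of them have been received. So p is B-enabled from then on and never moves, which the scheduler does not allow. ∎

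### Proof of Theorem 4

Let W be the set of charts of fair executions. Since S implements G_∞, these are the charts of the maximal paths of G_∞. By hypothesis b is finite on W. We must show that it is bounded.

Pad each finite history with infinitely many ↓, and give W the product topology. Every letter of a complete chart is fixed by a finite prefix of its path. So W is a continuous image of the path space of a finitely branching tree, and hence a compact metrisable space.

For the chart h of a finite execution, put [h] = {w ∈ W : h ⊑ w}. These sets are clopen and form a basis.

**Step 1: the set W_B = {w ∈ W : b(w) ≤ B} is closed.**

We use the cycle criterion of Lohrey and Muscholl [16], and include its proof for infinite charts. Form a graph on the events of w with three kinds of edges:

- from each event to the next event of its participant;
- from each send to its receive;
- from the i-th receive on each queue to the (i+B)-th send, if that send exists.

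The B-bounded executions with chart w are exactly the enumerations of all events that respect these edges. A cycle excludes such an enumeration.

Suppose there is no cycle. An infinite backward path would contain infinitely many events of one participant. Their positions in its history cannot decrease forever, so two of them would close a cycle. Hence there is no infinite backward path. In-degrees are finite, so by König's lemma each event has finitely many ancestors in the graph. List the events arbitrarily, and emit each one after those of its ancestors not yet emitted, in topological order. This gives the required enumeration.

So b(w) > B exactly when the graph has a cycle. A cycle involves finitely many events and persists in a neighbourhood of w. This proves Step 1.

Call h *tame* if b is bounded on [h].

**Step 2: for each C there is a C′ such that b ≤ C′ on [h] whenever h is tame and is the chart of a C-bounded execution.**

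Only finitely many configurations have all queues of length at most C. For each such configuration γ that is reached by a tame chart, fix one tame chart h_γ reaching it. Let |h_γ| be its number of events.

Let h be as in the claim, let it reach γ, and let w ∈ [h]. Write w = hv, concatenating componentwise. Since h and h_γ reach the same configuration, h_γv is also the chart of a fair execution.

Take a b(h_γv)-bounded execution of h_γv and delete the events of h_γ. The remainder can be performed from γ, with queues of length at most b(h_γv) + |h_γ|. Prefix it with a C-bounded execution of h. This gives

b(w) ≤ max(C, |h_γ| + sup{b(w′) : w′ ∈ [h_γ]}).

Taking the maximum over the finitely many γ proves Step 2.

**Step 3: the empty chart is tame.**

Let Z be the complement in W of the union of all [h] with h tame. It is closed. By compactness of [h],

h is tame if and only if [h] ∩ Z = ∅.

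Suppose Z is nonempty. It is the union of the closed sets Z ∩ W_B. By the Baire category theorem there are B and h with

∅ ≠ Z ∩ [h] ⊆ W_B.

Enlarge B so that h is the chart of a B-bounded execution e₀. Let C′ be given by Step 2 for C = B+1.

Take any w ∈ [h]. Continue e₀ with the B-scheduler, choosing outputs as in w. Call the resulting execution e. It is (B+1)-bounded, and chart(e) ⊑ w by Lemma 1(b) applied to G_∞. There are two cases.

- *Some finite prefix of e has a tame chart.* Then b(w) ≤ C′ by Step 2.
- *No finite prefix of e has a tame chart.* As h′ ranges over the charts of these prefixes, the sets Z ∩ [h′] are nested, compact and nonempty. Choose w′ in their intersection. Then chart(e) ⊑ w′ and w′ ∈ Z ∩ [h], so b(w′) ≤ B. Lemma 7 gives chart(e) = w′. Thus w′ ⊑ w. Both charts are complete, so w = w′ and b(w) ≤ B.

Hence b ≤ max(B,C′) on [h], and h is tame. This contradicts Z ∩ [h] ≠ ∅. So Z is empty, and b is bounded on W. ∎

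### Proof of Theorem 3(2)

Suppose S satisfies the three conditions. Theorem 4 gives a finite B with b ≤ B on W. By Lemma 1(a) for G_∞, the chart of each maximal path of G_B is a prefix of some w ∈ W. By Lemma 7 it equals w, so it is complete. By Lemma 6, S implements the regular global type G_B. Theorem 1 gives a finite typing.

Conversely, suppose ⟦S⟧ finitely types a medium of G. Unfold the derivation. By Theorem 1 and Lemma 1, S implements G and is live and race-free, and G is fair.

A message pending at a node is received further down, so its name is in the context at that node. The contexts of the unfolded derivation are renamings of finitely many contexts, so their size is bounded. Hence the queues in the scopes of G are bounded. Listing a run by depth therefore gives a bounded execution, and every fair execution has the chart of a run. ∎

**Example.** Let T_p = μX.q!a.q?b.X and T_q = μY.p!b.p?a.Y. This system deadlocks under synchronous communication, but it finitely types a medium.

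Now let p send a twice in each round (cf. [9]). The system remains live. When both participants wait, more messages have been sent than received, so one of them can move. Neither can run forever without the other. However, after i rounds of p the two queues together hold at least i messages. So this system types a medium, but does not finitely type any.

## 7. Proof of Theorem 5

**Upper bounds.** A directed system is race-free, so the trees G_B are defined and computable.

By Section 6, ⟦S⟧ types a medium exactly when all maximal paths of G_∞ have complete charts. By König's lemma, this says that for every n there is a depth by which, on every path:

- each participant has stopped or made n moves;
- every message sent in the first n steps has been received.

This is a Π⁰₂ condition.

Likewise, a finite typing exists exactly when, for some finite B, all maximal paths of G_B have complete charts. For each B this is a decidable property of a finite graph, so the condition is Σ⁰₁.

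**Lower bounds.** We use the standard simulation of Turing machines by queues (cf. [17]). Consider a deterministic machine with finite control and a nonempty initial queue. Each step removes the first letter, appends a nonempty word, and changes state. Such machines simulate Turing machines by rotating the tape through the queue. Mark some control states, and build three participants:

- p first sends the initial queue to q. It then repeatedly receives a letter from q, sends the word to be appended to q, and sends t to r if the new state is marked.
- q returns every letter to p.
- r receives t from p forever.

Between simulated steps, the machine's queue consists of σ(q,p), then the letter held by q if any, then σ(p,q). So in every fair execution p and q run forever, follow the machine, and receive all their messages. The participant r receives every t that is sent.

The system is therefore live exactly when the machine visits marked states infinitely often. Let the machine visit a marked state once for each new element of a given recursively enumerable set. Infinitude of such a set is Π⁰₂-complete, so Theorem 3(1) gives the first lower bound.

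For the second, mark every state. The system is then live, and it has a single fair chart w. By the description of the queue above, b(w) < ∞ exactly when the machine's queue stays bounded, since r can receive each t immediately.

Let the machine lengthen its queue at each simulated Turing machine step, and merely rotate it once the Turing machine halts. Then b(w) < ∞ exactly when the Turing machine halts. Theorem 3(2) gives Σ⁰₁-hardness.

Finally, a Π⁰₂-complete set is not recursively enumerable, which gives the last assertion. ∎
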